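\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amscd}
\usepackage[margin=2.7cm]{geometry}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\kappa}{\varkappa}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bF}{\mathbf F}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\nis}{\mathrm{nis}}
\newcommand{\mot}{\mathrm{mot}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}

\begin{document}

\title{A short proof of the motivic Segal theorem}
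\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garkusha and Panin showed that Voevodsky's framed correspondences give a resolution of the suspension $\PP^1$-spectrum of a smooth variety which is fibrant in positive degrees. Their proof rests on separate papers establishing strict homotopy invariance, the cone theorem and cancellation. We give a short proof of their theorem which includes proofs of these three ingredients. The only substantial geometric result quoted is Gabber's presentation lemma. The argument works over every field and with integral coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the notes~\cite{V1} Voevodsky attached to smooth varieties $U$ and $X$ over a field $k$ a pointed set $Fr(U,X)$ of stable framed correspondences. He predicted that, for a simplicial smooth scheme $Y$, the Suslin complex $C_*Fr(-,Y)$ computes $\Omega^\infty_{\PP^1}\Sigma^\infty_{\PP^1}Y_+$ as soon as it is locally connected. Garkusha and Panin confirmed this by proving a motivic Segal theorem~\cite[Theorem~4.1]{GP}. It says that the $\PP^1$-spectrum
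$$(C_*Fr(-,X),\ C_*Fr(-,X\wedge T),\ C_*Fr(-,X\wedge T^2),\ \ldots)$$
is stably equivalent to $\Sigma^\infty_{\PP^1}X_+$, and that a levelwise Nisnevich local replacement makes it motivically fibrant in positive degrees. There $k$ is infinite and perfect, and $2$ is inverted in characteristic~$2$.

Most of the work behind that theorem is done in three companion papers, on strict homotopy invariance~\cite{GP2}, the cone theorem~\cite{GNP} and cancellation~\cite{AGP}. Characteristic $2$ was later treated in~\cite{DP}, finite fields in~\cite{DK,EHKSY}, and open pairs in~\cite{D1,Ts}. For imperfect fields see Druzhinin~\cite{D2} and, with the characteristic inverted, Garkusha~\cite{G}. The most economical account we know is that of Bachmann and Elmanto~\cite{BE}. It treats infinite perfect fields in about sixty pages and relies on the tangentially framed correspondences of~\cite{EHKSY}.

In this paper {\it we prove the theorem over an arbitrary field, using none of these works} (Theorem~\ref{main}). Voevodsky's conjecture follows (Theorem~\ref{loops}). Two arguments account for most of the saving.

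The first concerns strict homotopy invariance. A finite divisor on a relative curve has arbitrarily small neighbourhoods that are finite over the affine line (Lemma~\ref{nbhd}). On such a neighbourhood the homotopies needed for excision can be written in one line, however singular the divisor is. Gabber's lemma then gives strict homotopy invariance directly. Contractions, purity and stratifications by smooth subvarieties are not needed, and for that reason neither is perfectness.

The second concerns cancellation. A framed correspondence from $\PP^1\times U$ to $Y\wedge T$ which avoids $\infty$ is the same thing as a framed correspondence from $U$ to $Y$. Thus cancellation for $\PP^1$ is a tautology before localization. To see that it survives localization, we compute at the origin of $\PP^1$ with correspondences whose support is quasi-finite over $U$ (Section~\ref{s:cancel}). This replaces the cancellation theorem for $\Gm$, the analysis of the switch on $\Gm\wedge\Gm$, and the passage from $\Gm$ to $\PP^1$.

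We have not found these two arguments in the literature, but they are built from familiar material. Framed motives and the results of Section~\ref{s:add} come from~\cite{V1,GP,GNP}. Proving injectivity and excision by interpolating functions on relative curves is Voevodsky's method~\cite{V2}, adapted to framings in~\cite{GP2,DP}. The induction on cohomological degree is also his. Finite supports on a relative affine line are central to~\cite{D2}, and our use of Gabber's lemma follows~\cite{CHK}. Lemma~\ref{nbhd} is proved by the classical semiampleness argument of Zariski and Fujita; see~\cite{DHKY} for related compactifications. Section~\ref{s:cone} follows the plan of~\cite{GNP}, including the perturbation of a framing by high powers of the coordinates, with a degree count as the proof of quasi-finiteness. High powers of a coordinate also drive Voevodsky's cancellation theorem~\cite{V3}.

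We quote Gabber's lemma, Segal's theorem on special $\Gamma$-spaces, and the basic formalism of motivic spaces and spectra. Each is stated where it is needed.

Throughout, $k$ is any field and $Sm/k$ is the category of smooth separated $k$-schemes of finite type. Presheaves are extended by colimits to filtered limits of smooth schemes along affine \'etale maps. All our constructions are finitely presented, so they descend from such a limit to a smooth model. A {\it henselian scheme} is the henselization of a smooth scheme at a point. A {\it local equivalence} is a map of presheaves which is an equivalence on henselian schemes. The letter $s$ is the parameter of an $\A^1$-homotopy.

\section{Framed correspondences}\label{s:fr}

This section recalls the definitions and records two elementary tools.

A {\it pair} $Y=(X,S)$ consists of $X\in Sm/k$ and a closed subset $S\subset X$. It stands for the pointed presheaf $X/(X-S)$, and $X$ itself is the pair $(X,X)$. A morphism $(X,S)\to(X',S')$ is a map $f$ from an open and closed subscheme of $X$ to $X'$ with $f^{-1}(S')\subset S$. We put
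$$Y\times X'=(X\times X',S\times X'),\qquad Y\wedge T=(X\times\A^1,S\times0).$$
For a finite pointed set $K$, let $Y\otimes K$ be the disjoint union of copies of $Y$ indexed by $K-*$.

\begin{defs}[Voevodsky]
A {\it framed correspondence of level $n$} from $U$ to $Y$ is given by an \'etale map $W\to\A^n_U$, functions $\phi=(\phi_1,\ldots,\phi_n)$ on $W$ and a map $g:W\to X$. Its {\it support} $Z=\{\phi=0\}\cap g^{-1}(S)$ is required to be finite over $U$ and to map to $\A^n_U$ by a closed immersion. Passing to a smaller \'etale neighbourhood of $Z$ does not change the correspondence. These correspondences form a set $Fr_n(U,Y)$, pointed by the one with empty support.
\end{defs}

We can always shrink $W$ so that $Z$ is the whole preimage of its image. The set $Fr_n(U,Y)$ is contravariant in $U$ and covariant in $Y$. A correspondence is {\it connected} if its support is nonempty and connected. Every correspondence is the disjoint union of finitely many connected ones. The natural map $X/(X-S)\to Fr_0(-,Y)$ is bijective on henselian schemes.

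A correspondence $\Phi=(W',\phi',g')\in Fr_m(U',U)$ acts by
$$\Phi^*:Fr_n(U,Y)\to Fr_{m+n}(U',Y),\qquad(W,\phi,g)\mapsto(W'\times_UW,(\phi',\phi),g).$$
Write $\sigma^n_U\in Fr_n(U,U)$ for $\A^n_U$ with its coordinates and its projection. There are two injections
$$\sigma,\lambda:Fr_n(U,Y)\to Fr_{n+1}(U,Y).$$
Each adds a new coordinate, which also serves as a new equation: $\sigma$ puts it last, and $\lambda=(\sigma^1_U)^*$ puts it first. The colimit along $\sigma$ is $Fr(U,Y)$.

Regard the first coordinate of $\A^{n+1}$ as the coordinate $t$ of $\PP^1$, and the first equation as the coordinate of $T$. This defines a map
\begin{equation}\label{theta}
\theta:Fr_{n+1}(U,Y)\longrightarrow Fr_n(\PP^1\times U,Y\wedge T).
\end{equation}
It is a bijection onto the correspondences whose support avoids $\infty$, since such a support is both proper and affine over $U$. The maps $\theta$, $\lambda$ and $\Phi^*$ commute with $\sigma$.

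\begin{lem}\label{hensel}
Let $U$ be henselian and $e:W\to P$ an \'etale map of separated $U$-schemes of finite type. Let $w$ be a point of the closed fibre of $W$ with $k(w)=k(e(w))$.
\begin{enumerate}
\item If a closed subset of $W$ contains $w$ and is quasi-finite over $U$ at $w$, then its connected component through $w$ is local and finite over $U$.
\item The map $e$ identifies the local closed subsets of $W$ that are finite over $U$ and have closed point $w$ with the analogous subsets of $P$ at $e(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is a standard characterization of henselian rings~\cite[18.5.11]{EGA}. A subset of $W$ as in (2) is finite and unramified over $P$ with trivial residue extension, so it embeds by Nakayama's lemma. Conversely, a local finite $U$-scheme is henselian, so it lifts uniquely to $W$ through $w$.
\end{proof}

Write $C_*A=A(\Delta^\bullet\times-)$ for the Suslin complex of a presheaf. It turns $\A^1$-homotopies into simplicial homotopies.

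\begin{lem}\label{compress}
Let $A'\subset A$ be presheaves of sets, and let $A$ be an increasing union of subpresheaves $A_N$. Suppose that each inclusion of pairs $(A_N,A_N\cap A')\to(A,A')$ is $\A^1$-homotopic, through maps of pairs, to a map with image in $A'$. Then $C_*A'\to C_*A$ is a sectionwise weak equivalence.
\end{lem}

\begin{proof}
A map from a disc and its boundary to $(|C_*A(U)|,|C_*A'(U)|)$ factors through some $A_N$. It is therefore homotopic, as a map of pairs, to a map into $|C_*A'(U)|$.
\end{proof}

\section{The motivic Segal theorem}

We can now formulate the main result. Point $\PP^1$ at $\infty$ and put $\beta=\theta\lambda$. Explicitly, $\beta$ takes a correspondence with support $Z$ to one with support $0\times Z$ whose $T$-coordinate is $t$. The maps $\beta$ make
$$M_{\PP^1}(Y)=(C_*Fr(-,Y),\ C_*Fr(-,Y\wedge T),\ C_*Fr(-,Y\wedge T^2),\ \ldots)$$
into a $\PP^1$-spectrum. For $Y=X\in Sm/k$ this is the spectrum of~\cite[Section~4]{GP}. Let the subscript $f$ denote a levelwise fibrant replacement in the injective Nisnevich local model structure. The map $Y\to Fr_0(-,Y)$ induces a map $\kappa_f:\Sigma^\infty_{\PP^1}Y\to M_{\PP^1}(Y)_f$.

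\begin{thm}\label{main}
Let $k$ be a field and $Y$ a pair, for example a smooth scheme.
\begin{enumerate}
\item The map $\kappa_f$ is a stable motivic equivalence.
\item For every $n>0$ the space $C_*Fr(-,Y\wedge T^n)_f$ is motivically fibrant, and the structure map
$$C_*Fr(-,Y\wedge T^n)_f\longrightarrow\Omega_{\PP^1}C_*Fr(-,Y\wedge T^{n+1})_f$$
is a sectionwise weak equivalence.
\end{enumerate}
\end{thm}

To cover characteristic $2$, the theorem in~\cite{GP} also has a version for a spectrum $M_{\PP^1}(X)\{1/2\}$, in which $2$ is inverted in positive degrees. It follows from the integral one.

\begin{cor}\label{half}
The map $\Sigma^\infty_{\PP^1}X_+\to M_{\PP^1}(X)\{1/2\}_f$ is an isomorphism in $SH(k)[1/2]$, and its target is motivically fibrant in positive degrees in the sense of Theorem~\ref{main}(2).
\end{cor}

The proofs are given in Section~\ref{s:proof}. Until then we work with $S^1$-spectra.

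\section{Framed motives and additivity}\label{s:add}

In this section we introduce framed motives and equip their homotopy presheaves with transfers.

For a presheaf of $S^1$-spectra $E$, write $LE$ for its Nisnevich localization. Write $L_\mot E$ for its reflection into the category $SH_{S^1}(k)$ of $\A^1$-invariant Nisnevich sheaves of spectra. Put
$$\Omega E=\fib\bigl(E(\PP^1\times-)\to E(\infty\times-)\bigr).$$
Fibres and colimits of spectra are homotopy fibres and homotopy colimits. We use the following standard facts~\cite{MV,J}.
\begin{itemize}
\item A presheaf of spectra is a Nisnevich sheaf if and only if it takes $\emptyset$ to zero and elementary Nisnevich squares to cartesian squares. Hence $L$, $L_\mot$ and $\Omega$ commute with colimits.
\item The presheaf $C_*E$ is $\A^1$-invariant, and $E\to C_*E$ is a motivic equivalence.
\item There is a convergent spectral sequence $H^p_\nis(U,(\pi_qE)_\nis)\Rightarrow\pi_{q-p}LE(U)$.
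\end{itemize}

Let $\bF_n(Y)$ be the presheaf of spectra obtained by evaluating the $\Gamma$-set $K\mapsto Fr_n(-,Y\otimes K)$ on the simplicial spheres $S^m$. Put $\bF(Y)=\colim_n\bF_n(Y)$. The {\it framed motive} of $Y$ is $C_*\bF(Y)$. We write
$$M(Y)=L_\mot\bF(Y).$$

An element of $Fr_n(U,Y\otimes K)$ is a correspondence to $Y$ whose connected components are labelled by $K-*$. Suppose that membership in a subset $A\subset Fr_n(U,Y)$ is a condition on each connected component. Then $A$ defines a $\Gamma$-subset, and so a spectrum $\mathbf A$.

\begin{lem}\label{linear}
The spectrum $\mathbf A$ is a wedge of sphere spectra indexed by the connected members of $A$. Its homology is the free abelian group on these members, placed in degree zero. The class of any $a\in A$ is the sum of its connected components.
\end{lem}

\begin{proof}
The $m$th space of $\mathbf A$ is the union over $a\in A$ of the products $(S^m)^{\pi_0(Z_a)}$, where $Z_a$ is the support. It is obtained from the wedge of $m$-spheres indexed by the connected members by attaching cells of dimension at least $2m$. The class of $a$ is that of the diagonal of its product.
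\end{proof}

\begin{thm}[Additivity]\label{add}
The map $C_*Fr(-,Y_1\sqcup Y_2)\to C_*Fr(-,Y_1)\times C_*Fr(-,Y_2)$ is a sectionwise weak equivalence. Thus the $\Gamma$-space $K\mapsto C_*Fr(U,Y\otimes K)$ is special.
\end{thm}

\begin{proof}
The source consists of the pairs $(a_1,a_2)$ with disjoint supports. Given any pair of level $N$, form $(\sigma a_1,\sigma a_2)$ and replace the last equation $x_{N+1}$ of $\sigma a_2$ by $x_{N+1}-s$. Disjoint supports stay disjoint, and at $s=1$ the supports are always disjoint. Apply Lemma~\ref{compress}.
\end{proof}

\begin{lem}\label{cyclic}
For even $n$ the maps $\sigma,\lambda:Fr_n(-,Y)\to Fr_{n+1}(-,Y)$ are $\A^1$-homotopic, naturally in $Y$.
\end{lem}

\begin{proof}
Let matrices act on $Fr_{n+1}$ by acting on both the ambient space and the equations. The two maps differ by a cyclic permutation matrix of determinant $1$. It is a product of elementary matrices, so it is joined to the identity by an element of $SL_{n+1}(\mathbb Z[s])$.
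\end{proof}

\begin{defs}
A {\it presheaf with transfers} is a presheaf of abelian groups $F$ on $Sm/k$ with homomorphisms $\Phi^*:F(X)\to F(U)$, for $\Phi\in Fr_n(U,X)$, such that:
\begin{itemize}
\item[(T1)] $(g\circ\Phi\circ f)^*=f^*\Phi^*g^*$ for morphisms of schemes $f$ and $g$;
\item[(T2)] $\Phi^*=\Phi_1^*+\Phi_2^*$ if $\Phi$ is the disjoint union of $\Phi_1$ and $\Phi_2$;
\item[(T3)] $(\sigma^n_X)^*=\id$ for all $n\geq0$.
\end{itemize}
\end{defs}

In level zero the axioms imply that $F$ takes finite disjoint unions to products. If $F$ is $\A^1$-invariant, then by (T1) the two ends of a homotopy $H\in Fr_n(U\times\A^1,X)$ act in the same way.

\begin{cor}\label{transfers}
Each $\pi_iC_*\bF(Y)$ is an $\A^1$-invariant presheaf with transfers.
\end{cor}

\begin{proof}
Axiom (T1) is clear, and (T3) follows from Lemma~\ref{cyclic}. For (T2), record over which of $\Phi_1$ and $\Phi_2$ each part of the support of $\Phi^*a$ lies. This lifts $\Phi^*$ to $C_*\bF(Y\sqcup Y)$. By Theorem~\ref{add} this spectrum is the product of two copies of $C_*\bF(Y)$, and the fold map is the sum.
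\end{proof}

\section{Excision on relative curves}

In this section $F$ is an $\A^1$-invariant presheaf with transfers, $V$ is henselian, and $D\subset\A^1_V$ is the zero locus of a monic polynomial $q(t)$. Let $D^h$ be the disjoint union of the henselizations of $\A^1_V$ at the closed points of $D$. By Lemma~\ref{hensel} it is the limit of the affine \'etale neighbourhoods $e:C\to\A^1_V$ of $D$. For these we always require $e^{-1}(D)\cong D$, and we write $t$ also for $e^*t$.

\begin{thm}\label{excision}
\begin{enumerate}
\item The map $F(D^h)\to F(D^h-D)$ is injective.
\item The map $F(D^h)\oplus F(\A^1_V-D)\to F(D^h-D)$ is surjective.
\item Let $V=\spec K$. If the restriction of $a\in F(\A^1_K-D)$ to $D^h-D$ extends to $D^h$, then $a$ comes from $F(K)$.
\end{enumerate}
\end{thm}

The proof needs three lemmas.

\begin{lem}\label{nbhd}
Every affine \'etale neighbourhood $C$ of $D$ contains an affine open $C'\supset D$ which admits a finite $V$-morphism $\pi:C'\to\A^1_V$ vanishing on $D$.
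\end{lem}

\begin{proof}
Embed $C$ as an open subscheme of a projective $V$-scheme $\bar C$. Since $D$ is finite over $V$, it is an effective Cartier divisor on $\bar C$, and $\mathcal O(ND)|_D$ is trivial. As $D$ is affine, there are exact sequences
$$H^0(\bar C,\mathcal O(ND))\to H^0(D,\mathcal O(ND)|_D)\to H^1(\bar C,\mathcal O((N-1)D))\to H^1(\bar C,\mathcal O(ND))\to0.$$
The $H^1$ terms are successive quotients of a noetherian module, so they stabilize. Hence for large $N$ some section of $\mathcal O(ND)$ is a generator along $D$. It defines a morphism $u:\bar C\to\PP^1_V$ with $u^{-1}(\infty)=D$ as sets.

The boundary $\bar C-C$ is proper over $V$ and $u$ is regular on it. So $p(u)$ vanishes there for some monic polynomial $p$ of positive degree. Let $C'\subset C$ be the preimage of $\PP^1_V-0$ under $p(u):\bar C\to\PP^1_V$. It is affine because $C$ is. The map $\pi=1/p(u):C'\to\A^1_V$ is proper and affine, hence finite.
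\end{proof}

\begin{lem}\label{monic}
Let $B$ be affine, $\pi:\Gamma\to\A^1_B$ finite, and $g\in\mathcal O(\Gamma)$. For every monic polynomial $P$ over $B$ of sufficiently large degree, the zero locus of $g+P(\pi)$ is finite over $B$.
\end{lem}

\begin{proof}
There is an equation $g^m+a_1(\pi)g^{m-1}+\cdots+a_m(\pi)=0$. If $\deg P>\deg a_i$ for all $i$, substituting $g=-P(\pi)$ gives a monic equation for $\pi$, up to sign.
\end{proof}

\begin{lem}\label{section}
Let the support of $\Phi=(W,\phi,g)\in Fr_n(U,X)$ be a section $z:U\to W$. Suppose that the Jacobian matrix $J$ of $\phi$ along $z$ is triangular and unipotent. Then $\Phi^*=(gz)^*$ on $F$.
\end{lem}

\begin{proof}
After a homotopy by translations, $z$ lies over the zero section of $\A^n_U$, and we may assume it is the whole preimage. Pull $W$ back along $(s,x)\mapsto sx$. The fibre of the result over $s=0$ is $\A^n_U$, and $\phi(sx)$ vanishes on it. So $(\phi(sx)/s,\,g(sx))$ is a homotopy, supported on the zero section, between $\Phi$ and $(Jx,gz)$. The matrices $(1-s)J+s$ join the latter to $gz\circ\sigma^n_U$. Now use (T1) and (T3).
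\end{proof}

\begin{proof}[Proof of Theorem~\ref{excision}(1) and (2)]
By Lemma~\ref{nbhd} it suffices to prove the assertions with $D^h$ replaced by an affine neighbourhood $e:C\to\A^1_V$ carrying a finite map $\pi$ that vanishes on $D$.

Fix $y:C\to\A^m$ such that $(t,y):C\to\A^{1+m}_V$ is a closed immersion. Let $B$ be a $V$-scheme and $f$ a function on $B\times_VC$ whose zero locus is finite over $B$. Define $\langle f\rangle\in Fr_{1+m}(B,C)$ by the \'etale map $B\times_VC\times\A^m_w\to\A^{1+m}_B$, the equations $(f,w-y)$, and the projection to $C$. Its support is the zero locus of $f$.

We take $B=\A^1_V$ or $B=C$, possibly multiplied by $\A^1_s$. The letters $t,\pi$ denote functions on the target $C$, and $x,\rho$ denote the corresponding functions on the source. By Lemma~\ref{monic}, for large $N\geq3$ we have correspondences
\begin{align*}
r&=\langle\, t-x+\pi^N\,\rangle&&\text{from }\A^1_V\text{ to }C,\\
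H&=\langle\, t-x+\pi^{N-2}(\pi-s\rho)^2\,\rangle&&\text{from }C\times\A^1\text{ to }C.
\end{align*}
Where the target point lies in $D$, both functions equal $t-x$. Hence $r$ and $H$ restrict to correspondences between the complements of $D$.

We have $H_0=r\circ e$. The function defining $H_1$ agrees with $t-x$ to first order along the diagonal of $C\times_VC$. So the diagonal is open and closed in the support, and this part of $H_1$ acts as the identity by Lemma~\ref{section}. Let $R$ be the remaining part. A point of the support with target in $D$ satisfies $t=x$, and so lies on the diagonal because $e^{-1}(D)\cong D$. Thus $R$ is a correspondence from all of $C$ to $C-D$. We obtain
\begin{equation}\label{basic}
e^*r^*=\id+R^*
\end{equation}
on both $F(C)$ and $F(C-D)$, with the evident restrictions understood.

For $a\in F(C-D)$ we have $r^*a\in F(\A^1_V-D)$ and $R^*a\in F(C)$. So \eqref{basic} proves (2).

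Suppose that $a\in F(C)$ vanishes on $C-D$. Then $R^*a=0$. For $N$ large, the homotopy $\langle(1-s)(t-x)+s+\pi^N\rangle$ joins $r$ to $\langle1+\pi^N\rangle$, which lands in $C-D$. Hence $r^*a=0$, and \eqref{basic} gives $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{excision}(3)]
We may take $D$ reduced and nonempty. Choose an affine neighbourhood $e:C\to\A^1_K$, all of whose components meet $D$, and $b\in F(C)$ which agrees with $a$ on $C-D$.

We first make $C$ a plane curve. Let $\bar C\supset C$ be the normalization of $\A^1_K$ in $C$. It is finite flat over $\A^1_K$, say of degree $d$, and the scheme-theoretic preimage of $D$ is $D\sqcup D'$. Choose a function $y$ on $\bar C$ equal to $0$ on $D$ and to $-1$ on $D'$. Its characteristic polynomial $\chi(t,w)$ is monic in $w$, and
$$\chi\equiv w(w+1)^{d-1}\pmod{q(t)}.$$
Put $\Gamma=\{\chi=0\}\subset\A^2_K$. The finite surjection $(t,y):\bar C\to\Gamma$ is \'etale along $D$, and $D$ is the whole preimage of $D\times0$. So it is an isomorphism over a neighbourhood of $D\times0$. After shrinking $C$ we may regard it as an open subset of $\Gamma$. Every component of $\Gamma$ meets $D\times0$, so $\Gamma-C$ is finite.

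Choose $\epsilon\in K[t,w]$ equal to $1$ on $D\times0$ and to $0$ on $(\Gamma-C)\cup(D\times\{-1\})$. Choose a monic $p(t)$ vanishing on $D$ and on $\Gamma-C$. Put
\begin{gather*}
\epsilon_s=(1-s)\epsilon+s(1+w),\qquad\chi_s=(1-s)\chi+s\,w(w+1)^{d-1},\\
f_s=\epsilon_s\cdot(t-x)+1-\epsilon_s+p(t)(t-sx)^N.
\end{gather*}
Apply Lemma~\ref{monic} to $\{\chi_s=0\}$ with $\pi=t$. For large $N\geq2$, the equations $(f_s,\chi_s)$ on $\A^2_{t,w}$ and the map $t$ define a homotopy $\Psi$ of level two correspondences from $\A^1_x$ to $\A^1_t$ over $K$.

Consider a point of the support with $t\in D$. There $w$ is $0$ or $-1$, and accordingly $f_s$ is $t-x$ or $1$. So the point satisfies $(t,w)=(x,0)$. In particular, $\Psi$ restricts to a homotopy of correspondences from $\A^1_K-D$ to itself.

At $s=0$ we have $f_0=1$ on $\Gamma-C$, so the support lies in $\A^1_x\times C$. It therefore lifts to the \'etale neighbourhood $\A^1_x\times C\times\A^1_w$. Projecting that neighbourhood to $C$ writes $\Psi_0=e\circ r$, with $r$ a correspondence from $\A^1_K$ to $C$. Hence $\Psi_0^*a$ is the restriction of $r^*b\in F(\A^1_K)$.

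At $s=1$ the support contains the section $(t,w)=(x,0)$, with Jacobian matrix $\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$. This section is therefore open and closed in the support, and it acts as the identity by Lemma~\ref{section}. The remainder $R$ is a correspondence from $\A^1_K$ to $\A^1_K-D$. So $a$ is the restriction of $r^*b-R^*a\in F(\A^1_K)=F(K)$.
\end{proof}

\section{Strict homotopy invariance}

The goal of this section is the following result.

\begin{thm}\label{strict}
If $F$ is an $\A^1$-invariant presheaf with transfers, then the presheaves $H^n=H^n_\nis(-,F_\nis)$ are $\A^1$-invariant for all $n\geq0$.
\end{thm}

We use Gabber's presentation lemma (\cite[Theorem~3.1.1]{CHK}, and~\cite{HK} for finite fields). Let $X$ be smooth and irreducible of dimension $d\geq1$, let $Z\subsetneq X$ be closed, and let $x\in Z$. The lemma provides an open neighbourhood $X'$ of $x$, an open $V_0\subset\A^{d-1}$, and an \'etale map $X'\to\A^1_{V_0}$ which embeds $Z\cap X'$ as a closed subscheme finite over $V_0$.

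Henselize $V_0$ at the image of $x$. Then choose a monic polynomial with local zero locus that vanishes on the component of $Z$ through $x$. In the notation of the previous section, this gives:
\begin{itemize}
\item[(G)] If $U$ is henselian of positive dimension and $Z\subsetneq U$ is closed, then $U\cong D^h$ for some $D\subset\A^1_V$ with $\dim V<\dim U$ and $Z\subset D$.
\end{itemize}

\begin{lem}\label{godement}
If $F$ is a presheaf with transfers, then so is each $H^n_\nis(-,F_\nis)$.
\end{lem}

\begin{proof}
We use the canonical resolution, as in~\cite[6.20]{MVW}. Put $E(F)(X)=\prod_{x\in X}F(X^h_x)$. The Mayer--Vietoris sequence of $E(F)$ for an elementary square is short exact. So $E(F)$ is a sheaf without higher cohomology, and $F_\nis$ embeds in it.

Let $\Phi\in Fr_m(U,X)$ and $u\in U$. Over $U^h_u$ the correspondence splits into pieces $\Phi_i$ with henselian local supports. Let $x_i\in X$ be the image of the closed point of the $i$th support. Then $\Phi_i$ lifts canonically to every \'etale neighbourhood of $x_i$, so it gives a map $F(X^h_{x_i})\to F(U^h_u)$. The sum of these maps defines the $u$-component of $\Phi^*$ on $E(F)$.

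The axioms for $F$ imply those for $E(F)$, and they show that $F\to E(F)$ respects transfers. Hence the presheaf cokernel has transfers. Iterating gives an acyclic resolution of $F_\nis$ by presheaves with transfers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strict}]
{\it The case $n=0$.} By (G) and Theorem~\ref{excision}(1), a generically zero section of $F$ over a henselian scheme is zero. Hence the same holds for sections of $F_\nis$ over any smooth scheme.

Let $X$ be irreducible with function field $K$, and let $\alpha\in F_\nis(\A^1_X)$ vanish on the zero section. Represent its generic germ by some $a\in F(\A^1_K-D)$. The germs of $\alpha$ at the points of $D$ extend $a$ from $D^h-D$ to $D^h$. By Theorem~\ref{excision}(3), $a$ is constant. So $\alpha$ is constant on $\A^1_K$, hence zero there, and therefore $\alpha=0$.

{\it The case $n\geq1$.} By induction $H^{n-1}$ is $\A^1$-invariant, and it has transfers by Lemma~\ref{godement}. For $D\subset\A^1_V$ as in the previous section we have $H^n(D^h)=0$. So there is an exact sequence
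$$H^{n-1}(D^h)\oplus H^{n-1}(\A^1_V-D)\to H^{n-1}(D^h-D)\to H^n(\A^1_V)\to H^n(\A^1_V-D).$$
The first map is surjective by Theorem~\ref{excision}(2). Thus
\begin{equation}\label{inj}
H^n(\A^1_V)\to H^n(\A^1_V-D)\quad\text{is injective for henselian }V.
\end{equation}

Let $N^i(X)$ be the kernel of restriction from $H^i(X\times\A^1)$ to the zero section. These groups are natural direct summands, so they have Mayer--Vietoris sequences. Since $N^{n-1}=0$, the presheaf $N=N^n$ is a Nisnevich sheaf. We show that $N(U)=0$ for henselian $U$, by induction on $\dim U$.

If $U$ is the spectrum of a field, a class in $H^n(\A^1_U)$ vanishes off a finite set, and \eqref{inj} applies. In general, a class $\alpha\in N(U)$ is therefore generically zero. By (G) we may assume that $U=D^h$ and that $\alpha$ vanishes on $D^h-D$. Gluing it with zero on $\A^1_V-D$ extends it to
$$\gamma\in N(\A^1_t\times V)\subset H^n(\A^1_t\times V'),\qquad V'=V\times\A^1.$$
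This class vanishes off the zero locus of the monic polynomial $q(t)$. By \eqref{inj} it vanishes over every henselization of $V'$. Now $H^n(\A^1_t\times V')=H^n(V')\oplus N(V')$, and $N$ is a sheaf, so the second component of $\gamma$ is zero. The first component is $\gamma|_{t=0}$. It lies in $N(V)$, which is zero by induction. Hence $\alpha=0$.
\end{proof}

\begin{cor}\label{local}
The map $C_*\bF(Y)\to M(Y)$ is a local equivalence.
\end{cor}

\begin{proof}
By Corollary~\ref{transfers}, Theorem~\ref{strict} and the descent spectral sequence, $LC_*\bF(Y)$ is $\A^1$-invariant.
\end{proof}

We also need a well-known consequence of (G).

\begin{lem}\label{fields}
If $E\in SH_{S^1}(k)$ vanishes on the function fields of smooth varieties, then $E=0$.
\end{lem}

\begin{proof}
Induct on the dimension of a henselian scheme $U$. A class in $\pi_iE(U)$ is generically zero, so by (G) we may assume that $U=D^h$ and that the class vanishes on $D^h-D$. By Mayer--Vietoris it comes from $\pi_iE(\A^1_V)=\pi_iE(V)=0$.
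\end{proof}

\section{Comparing framed motives}\label{s:cone}

In this section we compare the framed motive of $Y\wedge T$ with that of a cone. Write correspondences to $Y\times\A^1$ or to $Y\wedge T$ as $(\phi,g,\psi)$, where $\psi$ is the map to $\A^1$. The morphism $Y\times\A^1\to Y\wedge T$ cuts the support down to its intersection with $\{\psi=0\}$. It induces a map
$$\bQ(Y):=\bF(Y\times\A^1)/\bF(Y\times\Gm)\longrightarrow\bF(Y\wedge T).$$

\begin{thm}[Cone Theorem]\label{cone}
The map $C_*\bQ(Y)\to M(Y\wedge T)$ is a local equivalence. Moreover, $C_*Fr(-,Y\wedge T)$ is locally connected.
\end{thm}

The following lemma will be used here and in the next section.

\begin{lem}\label{degree}
Let $B$ be noetherian, $(x_1,\ldots,x_n):V\to\A^n_B$ quasi-finite, and $f_1,\ldots,f_n\in\mathcal O(V)$. For all large $N$, the locus $\{x_i^N=f_i\text{ for all }i\}$ is quasi-finite over $B$.
\end{lem}

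\begin{proof}
We may assume $B$ affine. At each point $v\in V$ the value $f_i(v)$ satisfies an equation
$$a_m(x)f_i^m+\cdots+a_0(x)=0,\qquad a_j\in\mathcal O(B)[x_1,\ldots,x_n],\quad a_m(x(v))\neq0.$$
The same is then true on a dense open subset of the closure of $v$. By noetherian induction finitely many equations suffice for all $v$ and $i$. Let $c$ bound the degrees of their coefficients.

Suppose that the fibre of the locus over $b\in B$ is infinite. It contains a point $v$ such that $k(v)$ is a function field in one variable over $k(b)$. On the corresponding regular projective curve, let $P$ be the sum of the polar divisors $(x_i)_\infty$. Quasi-finiteness gives $\deg P>0$. Each $a_j(x)$ has poles bounded by $cP$. Comparing valuations in the equation gives $(f_i)_\infty\leq\operatorname{div}a_m(x)+cP$. Since $f_i=x_i^N$, we get $N\deg(x_i)_\infty\leq c\deg P$. Summing over $i$ yields $N\leq nc$.
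\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
Call $(\phi,g,\psi)\in Fr_n(U,Y\wedge T)$ {\it quasi-finite} if $\{\phi=0\}\cap g^{-1}(S)$ is quasi-finite over $U$ at the points of the support. This is a fibrewise condition. It defines a subpresheaf $Fr_n^{qf}$, and so a subspectrum $\bF^{qf}\subset\bF(Y\wedge T)$ through which $\bQ(Y)$ maps.

With $x_i$ the coordinates of $\A^n$, consider the homotopy
$$H_N(\phi,g,\psi)=(\phi_1+s\,x_1^N\psi,\ldots,\phi_n+s\,x_n^N\psi,\ g,\ \psi).$$
It does not change the support. Where $s\psi\neq0$, the new equations read $x_i^N=-\phi_i/(s\psi)$. By Lemma~\ref{degree}, for each $a$ and all large $N$, the correspondence $H_N(a)$ is quasi-finite over $s\neq0$.

Let $A_N$ be the subpresheaf of those $a$ for which this holds for all exponents at least $N$. If $a\in A_N$ is quasi-finite, then so is $H_N(a)$. By Lemma~\ref{compress}, $C_*Fr_n^{qf}\to C_*Fr_n(-,Y\wedge T)$ is a sectionwise weak equivalence. Applying this to the pairs $Y\otimes K$ shows that $\bF^{qf}\to\bF(Y\wedge T)$ is a motivic equivalence.

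Now let $U$ be henselian. By Lemma~\ref{hensel} the following two kinds of objects are described by the same data:
\begin{itemize}
\item connected members of $Fr_n^{qf}(U)$;
\item connected members of $Fr_n(U,Y\times\A^1)$ which do not belong to $Fr_n(U,Y\times\Gm)$.
\end{itemize}
The data are a closed point $z$ of the closed fibre of $\A^n_U$ and a germ $(\phi,g,\psi)$ on the henselization at $z$. They are subject to the conditions that $\psi(z)=0$ and that $z$ is an isolated point of the closed fibre of $\{\phi=0\}\cap g^{-1}(S)$.

By Lemma~\ref{linear}, $\bQ(Y)(U)\to\bF^{qf}(U)$ is a homology isomorphism of connective spectra, hence an equivalence. So $\bQ(Y)\to\bF(Y\wedge T)$ is a motivic equivalence. The sheaf $LC_*\bQ(Y)$ is $\A^1$-invariant by Corollary~\ref{local}, and the first assertion follows.

Finally, over henselian $U$ every correspondence to $Y\wedge T$ is homotopic to a quasi-finite one. By the above, that one lifts to $Y\times\A^1$. Replacing $\psi$ by $(1-s)\psi+s$ in the lift joins it to the base point.
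\end{proof}

\section{Cancellation Theorem}\label{s:cancel}

The maps \eqref{theta} induce $\theta:\bF(Y)\to\Omega\bF(Y\wedge T)$, and hence $\theta:M(Y)\to\Omega M(Y\wedge T)$. The main result of this section is as follows.

\begin{thm}\label{cancel}
The map $\theta:M(Y)\to\Omega M(Y\wedge T)$ is an equivalence.
\end{thm}

Let $C$ be a curve \'etale over $\PP^1$. Call a correspondence from $C\times U$ to $Y\wedge T$ {\it thin} if its support is quasi-finite over $U$ and avoids $\infty$. Call a correspondence from $C\times U$ to $Y\times\A^1$ thin if its image in $Y\wedge T$ is thin. Correspondences to $Y\times\Gm$ are thin. As $U$ varies, the thin correspondences define presheaves of spectra
$$\cN(C)\subset\bF(Y\wedge T)(C\times-),\qquad\cN'(C)\subset\bQ(Y)(C\times-),$$
with a map $\cN'(C)\to\cN(C)$. By \eqref{theta}, $\theta$ identifies $\bF(Y)$ with $\cN(\PP^1)$.

\begin{lem}\label{move}
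If $C$ is \'etale over $\A^1$, then $C_*\cN'(C)\to C_*\bQ(Y)(C\times-)$ is a sectionwise equivalence.
\end{lem}

\begin{proof}
On $Fr_n(C\times U,Y\times\A^1)$ consider the homotopy which replaces $\psi$ by $\psi+st^N$. The support of a given correspondence is quasi-finite over $\A^1_U$ via $t$. So by Lemma~\ref{degree}, for all large $N$, the homotopy is thin over $s\neq0$. Thinness is a fibrewise condition, and Lemma~\ref{compress} applies exactly as in the proof of Theorem~\ref{cone}.
\end{proof}

From now on a {\it neighbourhood} is an affine \'etale $C\to\A^1$ in which the preimage of $0$ is a single rational point, again denoted by $0$. Let $\mathcal A$ be a contravariant functor on curves, such as $\cN$ or $\cN'$. For $C$ a neighbourhood or $C=\PP^1$ put
$$\mathcal A[C]=\fib\bigl(\mathcal A(C)\to\mathcal A(C-0)\bigr).$$
Let $\mathcal A[0]$ be the colimit of the $\mathcal A[C]$ over all neighbourhoods.

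\begin{lem}\label{thin}
The map $\cN[\PP^1]\to\cN[0]$ is a local equivalence.
\end{lem}

\begin{proof}
Fix a henselian $U$ with closed point $u$, and fix a level. Let $C$ be $\PP^1$ or a neighbourhood. By Lemma~\ref{linear}, the homology of $\cN[C](U)$ in this level is that of the two-term complex $G(C)\to G(C-0)$. Here $G$ is the free abelian group on the connected thin correspondences. The spectra are bounded below, so it suffices to compare these complexes.

For a generator of either group, let $\bar Z$ be the closure in $C\times U$ of the image of its support. The image is closed in $C\times U$ or in $(C-0)\times U$, so the closure adds at most one point to each fibre over $U$. Thus $\bar Z$ is connected and quasi-finite over $U$.

Call the generator {\it distant} if $\bar Z$ misses $0\times U$. Restriction from $C$ to $C-0$ is a bijection on distant generators. So they span an acyclic subcomplex, which is preserved by pullback in $C$.

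For any other generator, $\bar Z$ contains $(0,u)$. By Lemma~\ref{hensel}(1) it is local and finite over $U$; in particular it avoids $\infty$. By Lemma~\ref{hensel}(2), such subsets are the same for $\PP^1$ and for a neighbourhood $C$. The preimage of one of them in $C\times U$ is the disjoint union of an isomorphic copy and a closed subset missing $0\times U$.

A correspondence depends only on an \'etale neighbourhood of its support. Hence, modulo distant generators, pullback from $\PP^1$ to $C$ is a bijection on the remaining generators of both terms. The quotient complexes are therefore isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cancel}]
By Lemma~\ref{fields} it is enough to evaluate at a function field $K$. By Corollary~\ref{local}, the restriction of $M(Y)$ to $Sm/K$ is $M(Y_K)$. Since the base field is arbitrary, we may therefore assume $K=k$.

Put $\cM(C)=M(Y\wedge T)(C\times-)$. There is a commutative diagram of presheaves of spectra
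$$\begin{CD}
\cN'[0]@>>>\cN[0]@>>>\cM[0]\\
@AuAA@AAaA@AAbA\\
\bF(Y)@>\beta>>\cN[\PP^1]@>>>\cM[\PP^1]\\
@.@VVpV@VVcV\\
{}@.\bF(Y)@>\theta>>\Omega M(Y\wedge T).
\end{CD}$$
The map $u$ pulls a correspondence back from $U$ to $C\times U$ and sets $\psi=t$. The result is thin, and over $C-0$ it lies in $\bF(Y\times\Gm)$. Its image in $\cN(C)$ is the restriction of its image under $\beta$. The map $p$ is the projection to $\cN(\PP^1)=\bF(Y)$, so $p\beta=\lambda$. The map $c$ is induced by the inclusion $\infty\subset\PP^1-0$. The lower square commutes because thin correspondences restrict to the base point at $\infty$.

The map $b$ is an equivalence by Nisnevich excision, and $c$ is an equivalence by $\A^1$-invariance. The map $a$ is a local equivalence by Lemma~\ref{thin}. We can therefore define
$$v:\ C_*\cN'[0]\longrightarrow L_\mot\cN[0]\xleftarrow{\ \simeq\ }L_\mot\cN[\PP^1]\xrightarrow{\ p\ }M(Y).$$
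Evaluating at $\spec k$ gives three maps
$$C_*\bF(Y)(k)\xrightarrow{\ u\ }C_*\cN'[0](k)\xrightarrow{\ v\ }M(Y)(k)\xrightarrow{\ \theta\ }\Omega M(Y\wedge T)(k).$$

The composite $vu$ is $\lambda$ followed by localization. It is an equivalence by Lemma~\ref{cyclic} and Corollary~\ref{local}.

Through $b$ and $c$, the composite $\theta v$ is identified with $C_*\cN'[0](k)\to\cM[0](k)$. Let $O$ be the henselization of $\A^1$ at $0$ and $\eta$ its generic point. By Lemma~\ref{move} this map is
$$\fib\bigl(C_*\bQ(Y)(O)\to C_*\bQ(Y)(\eta)\bigr)\longrightarrow\fib\bigl(M(Y\wedge T)(O)\to M(Y\wedge T)(\eta)\bigr).$$
Evaluation at $O$ and at $\eta$ preserves local equivalences, so this is an equivalence by Theorem~\ref{cone}.

Thus $v$ is both surjective and injective on homotopy groups. Hence $v$ is an equivalence, and so is~$\theta$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

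We treat the second assertion first.

\subsection{Proof of Theorem~\ref{main}(2)}

Segal's theorem~\cite{S,BF} says that for a special $\Gamma$-space $A$, the map from $A(S^0)$ to the infinite loop space of its spectrum is a group completion. In particular, this map is a weak equivalence if $A(S^0)$ is connected. By Theorem~\ref{add}, Corollary~\ref{local} and Theorem~\ref{cone}, the map
\begin{equation}\label{spaces}
C_*Fr(-,Y\wedge T^n)\longrightarrow\Omega^\infty_{S^1}M(Y\wedge T^n)
\end{equation}
is therefore a local equivalence for $n>0$. Its target is an $\A^1$-invariant Nisnevich sheaf of spaces. So $C_*Fr(-,Y\wedge T^n)_f$ is sectionwise equivalent to the target, and is motivically fibrant.

The maps \eqref{spaces} commute with $\beta=\theta\lambda$. By Lemma~\ref{cyclic} and Theorem~\ref{cancel}, the map $\beta:M(Y\wedge T^n)\to\Omega M(Y\wedge T^{n+1})$ is an equivalence for all $n\geq0$. This proves (2).\qed

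\subsection{Proof of Theorem~\ref{main}(1)}

We use two standard facts on stabilization~\cite{J}. First, a map of $\PP^1$-spectra with terms $E_n\in SH_{S^1}(k)$ is a stable equivalence if and only if it induces equivalences on $\colim_n\Omega^nE_{j+n}$ for all $j$. Second, applying $\Sigma^\infty_{S^1}$ and $\Omega^\infty_{S^1}$ levelwise gives an adjoint equivalence between the stable categories of $\PP^1$-spectra of motivic spaces and of $\PP^1$-spectra in $SH_{S^1}(k)$.

Put $M_m(Y)=L_\mot\bF_m(Y)$, and consider the maps of $\PP^1$-spectra
\begin{equation}\label{two}
\Sigma^\infty_{\PP^1}\Sigma^\infty_{S^1}Y\longrightarrow(M_0(Y\wedge T^n))_n\longrightarrow(M(Y\wedge T^n))_n,
\end{equation}
where the last two have structure maps $\beta$. On a henselian scheme, $Fr_0(-,Y\otimes K)$ is the smash product $Y\wedge K$. Since $\PP^1\to T$ is a motivic equivalence, the first map is a level equivalence.

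For the second map we check the criterion above. After replacing $Y$ by $Y\wedge T^j$ we may take $j=0$. Fix $U$ and $i$, and put
$$A_{n,m}=\pi_i\,\Omega^nM_m(Y\wedge T^n)(U),\qquad A_{n,\infty}=\colim_mA_{n,m}=\pi_i\,\Omega^nM(Y\wedge T^n)(U).$$
We have commuting maps $\sigma:A_{n,m}\to A_{n,m+1}$ and $\theta:A_{n,m+1}\to A_{n+1,m}$. On $A_{n,0}$ we have $\beta=\theta\sigma$. On $A_{n,\infty}$ we have $\beta=\theta$, by Lemma~\ref{cyclic}. So we must show that
$$\colim_n(A_{n,0},\theta\sigma)\longrightarrow\colim_n(A_{n,\infty},\theta)$$
is bijective. It is surjective because $\theta^m$ carries $A_{n,m}$ into $A_{n+m,0}$. If $a\in A_{n,0}$ maps to zero, then $(\theta\sigma)^ma=\theta^m\sigma^ma=0$ for large $m$. So it is injective.

Thus \eqref{two} is a stable equivalence, and its target is an $\Omega$-spectrum by the previous subsection. It follows that
\begin{equation}\label{fibrant}
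\Sigma^\infty_{\PP^1}Y\longrightarrow(\Omega^\infty_{S^1}M(Y\wedge T^n))_n
\end{equation}
is a stable equivalence to a motivic $\Omega$-spectrum. This map factors through $M_{\PP^1}(Y)$ by way of \eqref{spaces}. The latter is a local equivalence in positive degrees, hence a stable equivalence. Therefore $\kappa_f$ is a stable equivalence.\qed

\subsection{Proof of Corollary~\ref{half}}

By its definition in~\cite[Section~6]{GP}, for $n>0$ the $n$th space of $M_{\PP^1}(X)\{1/2\}$ is the infinite loop space of $C_*\bF(X\wedge T^n)[1/2]$. By Corollary~\ref{local} its local replacement is $\Omega^\infty_{S^1}(M(X\wedge T^n)[1/2])$. Inverting $2$ is a filtered colimit, so it commutes with $\Omega$ and preserves $SH_{S^1}(k)$. Hence $(M(X\wedge T^n)[1/2])_n$ is an $\Omega$-spectrum. By \eqref{two} it represents $(\Sigma^\infty_{\PP^1}X_+)[1/2]$.\qed

\section{Infinite $\PP^1$-loop spaces}

We finish with the extension to simplicial schemes, which contains Voevodsky's conjecture. Extend $Fr(-,Y)$ to simplicial pairs termwise, and then to their directed colimits.

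\begin{thm}\label{loops}
Let $k$ be a field and $Y$ a directed colimit of simplicial pairs. Then Theorem~\ref{main} holds for $Y$, and
$$C_*Fr(-,Y)\longrightarrow\Omega^\infty_{\PP^1}\Sigma^\infty_{\PP^1}Y$$
is a group completion on every henselian scheme. If $C_*Fr(-,Y)$ is locally connected, this map is a local equivalence.
\end{thm}

\begin{proof}
The spectrum $\bF(Y)$ is a homotopy colimit of spectra $\bF(Y')$ with $Y'$ a pair. The functors $C_*$, $L$, $L_\mot$ and $\Omega$ commute with colimits. So Corollary~\ref{local}, Theorem~\ref{cancel} and the stable equivalence \eqref{two} extend to $Y$. Specialness of $\Gamma$-spaces and local connectedness are preserved by geometric realizations and directed colimits. Hence the arguments of Section~\ref{s:proof} apply to $Y$.

The zeroth level of \eqref{fibrant} identifies $\Omega^\infty_{\PP^1}\Sigma^\infty_{\PP^1}Y$ with $\Omega^\infty_{S^1}M(Y)$. On a henselian scheme this is the infinite loop space of $C_*\bF(Y)$. Segal's theorem completes the proof.
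\end{proof}

The projective cofibrant replacement of any pointed motivic space is a directed colimit of simplicial smooth schemes. So Theorem~\ref{loops} computes $\Omega^\infty_{\PP^1}\Sigma^\infty_{\PP^1}$ of every pointed motivic space, as in~\cite[Section~10]{GP}.

\begin{thebibliography}{99}

\bibitem{AGP} A. Ananyevskiy, G. Garkusha, I. Panin, {\it Cancellation theorem for framed motives of algebraic varieties}, Adv. Math. 383 (2021), 107681.

\bibitem{BE} T. Bachmann, E. Elmanto, {\it Notes on motivic infinite loop space theory}, in Motivic Geometry, Open Book Ser. 6 (2025); arXiv:1912.06530.

\bibitem{BF} A. K. Bousfield, E. M. Friedlander, {\it Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math. 658 (1978), 80--130.

\bibitem{CHK} J.-L. Colliot-Th\'el\`ene, R. Hoobler, B. Kahn, {\it The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. 16 (1997), 31--94.

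\bibitem{DHKY} N. Deshmukh, A. Hogadi, G. Kulkarni, S. Yadav, {\it Nisnevich local good compactifications}, arXiv:2105.05928.

\bibitem{D1} A. Druzhinin, {\it Framed motives of smooth affine pairs}, arXiv:1803.11388.

\bibitem{D2} A. Druzhinin, {\it Strict homotopy invariance via compactified homotopies and correspondences, and fibres of essentially smooth schemes over one-dimensional base schemes}, arXiv:2108.01006.

\bibitem{DK} A. Druzhinin, J. I. Kylling, {\it Framed correspondences and the zeroth stable motivic homotopy group in odd characteristic}, arXiv:1809.03238.

\bibitem{DP} A. Druzhinin, I. Panin, {\it Surjectivity of the \'etale excision map for homotopy invariant framed presheaves}, arXiv:1808.07765.

\bibitem{EHKSY} E. Elmanto, M. Hoyois, A. A. Khan, V. Sosnilo, M. Yakerson, {\it Motivic infinite loop spaces}, Camb. J. Math. 9 (2021), 431--549.

\bibitem{G} G. Garkusha, {\it Frobenius and perfection in framed motives}, arXiv:2611.18212.

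\bibitem{GNP} G. Garkusha, A. Neshitov, I. Panin, {\it Framed motives of relative motivic spheres}, Trans. Amer. Math. Soc. 374 (2021), 5131--5161.

\bibitem{GP} G. Garkusha, I. Panin, {\it Framed motives of algebraic varieties (after V.~Voevodsky)}, arXiv:1409.4372; J. Amer. Math. Soc. 34 (2021), 261--313.

\bibitem{GP2} G. Garkusha, I. Panin, {\it Homotopy invariant presheaves with framed transfers}, Camb. J. Math. 8 (2020), 1--94.

\bibitem{EGA} A. Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

\bibitem{HK} A. Hogadi, G. Kulkarni, {\it Gabber's presentation lemma for finite fields}, J. Reine Angew. Math. 759 (2020), 265--289.

\bibitem{J} J. F. Jardine, {\it Motivic symmetric spectra}, Doc. Math. 5 (2000), 445--552.

\bibitem{MVW} C. Mazza, V. Voevodsky, C. Weibel, {\it Lecture notes on motivic cohomology}, Clay Math. Monogr. 2, 2006.

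\bibitem{MV} F. Morel, V. Voevodsky, {\it $\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999), 45--143.

\bibitem{S} G. Segal, {\it Categories and cohomology theories}, Topology 13 (1974), 293--312.

\bibitem{Ts} A. Tsybyshev, {\it A motivic Segal theorem for open pairs of smooth schemes over an infinite perfect field}, arXiv:2003.06892.

\bibitem{V1} V. Voevodsky, {\it Notes on framed correspondences}, unpublished, 2001.

\bibitem{V2} V. Voevodsky, {\it Cohomological theory of presheaves with transfers}, in Cycles, Transfers, and Motivic Homology Theories, Ann. of Math. Stud. 143 (2000), 87--137.

\bibitem{V3} V. Voevodsky, {\it Cancellation theorem}, Doc. Math., Extra Volume Suslin (2010), 671--685.

\end{thebibliography}

\end{document}
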